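\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\scra}{\mathcal{A}}
\newcommand{\scrf}{\mathcal{F}}
\newcommand{\scrg}{\mathcal{G}}
\newcommand{\scrn}{\mathcal{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{The geography of the doubly solvable filtration of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
T.~Kim approximated the set of doubly slice knots by the monoids of
$(m,n)$-solvable knots, where $m$ and $n$ are half integers. We
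determine exactly which sets of pairs occur as the set of all $(m,n)$
for which a given knot is $(m,n)$-solvable. Three elementary
conditions are necessary and sufficient, and a fourth singles out the
sets which occur for ribbon knots. Apart from the two smallest, each
possible set is realized by an infinite family of algebraically doubly
slice knots together with all of their nontrivial linear combinations.
The obstructions are twisted Massey products of the zero surgery.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Manifolds in this paper are topological and embeddings are locally
flat, although everything that we construct is smooth. A knot in $S^3$
is \emph{doubly slice} if it is the equatorial cross section of an
unknotted 2-sphere in $S^4$. It is \emph{algebraically doubly slice}
if it has a hyperbolic Seifert form.

Cochran, Orr, and Teichner \cite{COT} introduced $(h)$-solutions,
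$h\in\frac12\bbn_0$, as approximations to slice disk exteriors.
T.~Kim \cite{Ki} called a knot \emph{$(m,n)$-solvable} if it has an
$(m)$-solution and an $(n)$-solution whose union has infinite cyclic
fundamental group. These knots form a monoid $\scrf_{m,n}$ which
contains the doubly slice knots. For integers $m,k,\ell\ge 2$, Kim's
main theorem provides an algebraically doubly slice ribbon knot in
$\scrf_{m,m}\setminus\scrf_{m.5,m.5}$ and an algebraically doubly
slice knot in
$\scrf_{k,\ell}\setminus(\scrf_{k.5,\ell}\cup\scrf_{k,\ell.5})$. He
also gave examples at level one. Cha and Kim \cite{CK} replaced the
single knots by infinite linearly independent families, and proved
analogues for gropes and Whitney towers. Both papers use von Neumann
$\rho$-invariants. Park and Powell \cite{PP} used triple linking
numbers to find an algebraically doubly slice ribbon knot outside
$\scrf_{1,1}$ and an algebraically doubly slice knot outside
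$\scrf_{0.5,1}$. For recent applications of $\rho$-invariants to the
double slice genus, see \cite{KK}.

All the information that the bi-filtration carries about a knot $K$ is
contained in its \emph{solvability set}
\[
S(K)=\{(m,n)\in\tfrac12\bbn_0\times\tfrac12\bbn_0 \mid
K\in\scrf_{m,n}\}.
\]
The results above control the boundary of $S(K)$ near one point and
its mirror image. In this paper we prescribe the whole set. Call
$S\subset\frac12\bbn_0\times\frac12\bbn_0$ \emph{admissible} if the
following hold.
\begin{itemize}
\item[(A1)] If $(m,n)\in S$, then $(n,m)\in S$.
\item[(A2)] If $(m,n)\in S$, $m'\le m$, and $n'\le n$, then
$(m',n')\in S$.
\item[(A3)] If $(0,n)\in S$ and $n\ge 0.5$, then $(0.5,n)\in S$.
\end{itemize}
Thus $S$ is the region under a symmetric staircase, which may be
unbounded and may have any number of steps. Here is our main result.

\begin{thm}
\label{thm:main}
Let $S\subset\frac12\bbn_0\times\frac12\bbn_0$.
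\begin{enumerate}
\item $S$ is the solvability set of a knot if and only if $S$ is
admissible.
\item $S$ is the solvability set of a ribbon knot if and only if $S$
is admissible and contains $(0.5,n)$ for all $n$.
\item If $S$ is admissible and contains $(0.5,0.5)$, then there are
algebraically doubly slice knots $K_1,K_2,\ldots$, with nontrivial and
pairwise coprime Alexander polynomials, such that
\[
S(a_1K_1\#\cdots\#a_rK_r)=S
\]
for all $r$ and all integers $a_1,\ldots,a_r$ which are not all zero.
If $S$ contains $(0.5,n)$ for all $n$, the $K_i$ can be chosen to be
ribbon.
\end{enumerate}
\end{thm}

\noindent The only admissible sets not covered by (3) are $\emptyset$
and $\{(0,0)\}$. We record two consequences.

\begin{cor}
\label{cor:corner}
\begin{enumerate}
\item For all half integers $k,\ell\ge 1$, there are infinitely many
algebraically doubly slice ribbon knots all of whose nontrivial linear
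combinations are $(k,\ell)$-solvable, but neither
$(k+0.5,\ell)$-solvable nor $(k,\ell+0.5)$-solvable.
\item For every half integer $m\ge 1$, there is an algebraically
doubly slice ribbon knot which is $(m,m)$-solvable, and
$(m-0.5,n)$-solvable for all $n$, but not $(m,m+0.5)$-solvable.
\end{enumerate}
\end{cor}

\noindent Part (1) contains both parts of Kim's theorem and their
extension to families by Cha and Kim. It also allows non-integral
indices, and its examples are ribbon for every $(k,\ell)$. Part (2)
shows that one solution in a pair can sometimes be improved only at
the expense of the other. The examples of Park and Powell correspond
to the sets $\{\min(m,n)\le 0.5\}$ and $\{\max(m,n)\le0.5\}$. The
second consequence is that the terms of the bi-filtration satisfy no
hidden relations.

\begin{cor}
\label{cor:relations}
Let $(m_i,n_i)$ and $(c_j,d_j)$ be nonempty families of pairs of half
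integers with $0.5\le m_i\le n_i$ and $0.5\le c_j\le d_j$. Then
$\bigcap_i\scrf_{m_i,n_i}\subset\bigcup_j\scrf_{c_j,d_j}$ if and only
if $m_i\ge c_j$ and $n_i\ge d_j$ for some $i$ and $j$.
\end{cor}

\noindent These are statements about the monoid of knots. We make no
claim about the induced bi-filtration of the double concordance group,
or about the grope and Whitney tower bi-filtrations of \cite{CK}.

Our examples come from a seed knot by genetic modification with string
links, as in \cite{CFT,PP}. The seed has one connected summand for
each edge of a graph, and certain cycles of the graph are used to tie
summands together by iterated Bing doubles of the Hopf link. From
\cite{Ki} we take the idea that an element of the Alexander module
which dies in one of the two solutions must survive in the other.

In place of $\rho$-invariants we use an invariant $\theta$ of
representations into certain solvable Lie groups. It is a twisted
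Massey product, described through unipotent representations as in
Dwyer \cite{Dw} and through a transgression form as in Chern and
Simons \cite{CS}. In the lowest case it is a numerical version of the
obstruction of Park and Powell. The range in which $\theta$ vanishes
is modeled on results for links: the $k$-slice theorem of Igusa and
Orr \cite{IO}, and the work of Otto \cite{Ot}, who showed that
Milnor's invariants of length less than $2^{n+2}$ vanish for
$(n)$-solvable links and used Bing doubles to separate $(n.5)$- from
$(n+1)$-solvable links. See also \cite{MO}.

In Section~\ref{sec:basic} we show that the conditions in
Theorem~\ref{thm:main} are necessary. In Section~\ref{sec:genetic} we
construct the knots and their solutions. In
Section~\ref{sec:obstruction} we define $\theta$ and use it to rule
out better solutions. Theorem~\ref{thm:main} and its corollaries are
proved in Section~\ref{sec:proof}.

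\medskip
{\bf Notation.} We write $M_L$ for zero surgery on a knot or link $L$,
$-K$ for the reversed mirror image of $K$, and $\Delta_K$ for the
Alexander polynomial. Half integers include integers. The derived
series of a group starts with $G^{(0)}=G$, and the lower central
series with $\gamma_1G=G$. If $H_1(X)=\bbz$ is generated by a
meridian, we put $\scra(X)=H_1(X;\bbq[t,t^{-1}])$. We abbreviate
$\scra(M_K)$ to $\scra(K)$ and denote its Blanchfield form by $B\ell$.
For $w\in\bbc\setminus\{0\}$, $\bbc_w$ is $\bbc$ with $t$ acting as
multiplication by $w$.

\section{Solvability sets and their basic properties}
\label{sec:basic}
Let $W$ be a 4-manifold with fundamental group $\pi$. A
\emph{$(q)$-surface} in $W$ is an immersed closed connected oriented
surface whose fundamental group maps into $\pi^{(q)}$.

\begin{definition}[\cite{COT,Ki}]
An \emph{$(h)$-solution} for a knot $K$ is a compact connected spin
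4-manifold $W$ with boundary $M_K$ such that $H_1(M_K)\to H_1(W)$ is
an isomorphism, $H_2(W)$ has even rank $2r$, and there are
\begin{itemize}
\item $(\ce h)$-surfaces $P_1,\ldots,P_r$ on which the intersection
and self-intersection forms over $\bbz[\pi/\pi^{(\ce h)}]$ vanish, and
\item $(\fl h)$-surfaces $Q_1,\ldots,Q_r$ with $P_i\cdot
Q_j=\delta_{ij}$ over $\bbz[\pi/\pi^{(\fl h)}]$.
\end{itemize}
An \emph{$(m,n)$-solution} is a pair $(W_1,W_2)$ consisting of an
$(m)$-solution and an $(n)$-solution with
$\pi_1(W_1\cup_{M_K}W_2)\cong\bbz$.
\end{definition}

The conditions on intersections hold if the surfaces are embedded with
trivial normal bundles and are disjoint except for one transverse
point in each $P_i\cap Q_i$. An $(h)$-solution is an $(h')$-solution
for $h'\le h$, and a slice disk exterior is an $(h)$-solution for
every $h$.

We use the following facts from \cite[Section 2]{Ki}. Each
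$\scrf_{m,n}$ is closed under connected sum, and clearly also under
$K\mapsto -K$. A knot lies in $\scrf_{0,0}$ exactly when its Arf
invariant vanishes. A knot is $(0.5)$-solvable exactly when it is
algebraically slice. In that case it has a $(0.5)$-solution with
fundamental group $\bbz$, and so it lies in $\scrf_{0.5,0.5}$.

Following \cite{PP}, but with rational coefficients, we call a
solution $W$ \emph{homology ribbon} if $\scra(K)\to\scra(W)$ is onto.

\begin{lem}[{\cite[Theorem 4.4]{COT}, \cite[Proposition 2.10]{Ki}}]
\label{lem:split}
\
\begin{enumerate}
\item If $W$ is a $(1)$-solution for $K$, then the kernel of
$\scra(K)\to\scra(W)$ is its own annihilator with respect to $B\ell$.
\item If $(W_1,W_2)$ is an $(m,n)$-solution for $K$, then $W_1$ and
$W_2$ are homology ribbon. If $m,n\ge1$, then
$\scra(K)\to\scra(W_1)\oplus\scra(W_2)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
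Part (1) is the cited theorem of \cite{COT}. Since
$\scra(W_1\cup W_2)=0$, the map in (2) is onto for all $m,n$ by the
Mayer--Vietoris sequence. If $m,n\ge1$, then (1) shows that each
$\scra(W_i)$ has half the dimension of $\scra(K)$.
\end{proof}

Call a solution $W$ \emph{meridional} if $\pi_1(W)$ becomes cyclic
when the image of $\pi_1(M_K)^{(1)}$ is killed. The quotient is then
$H_1(W)$, so it is generated by a meridian. A ribbon disk exterior is
meridional because $\pi_1(M_K)$ maps onto its fundamental group.

\begin{lem}
\label{lem:meridional}
Let $W_1$ and $W_2$ be meridional solutions for $K$. Suppose
$\pi_1(M_K)^{(1)}$ is the normal closure of a set of elements each of
which dies in $\pi_1(W_1)$ or in $\pi_1(W_2)$. Then
$\pi_1(W_1\cup_{M_K}W_2)\cong\bbz$. In particular, a knot with a
meridional $(n)$-solution, $n\ge0.5$, is $(0.5,n)$-solvable.
\end{lem}
\begin{proof}
The group $\pi_1(M_K)^{(1)}$ dies in $\pi_1(W_1\cup W_2)$. So the
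latter is generated by a meridian, and it maps onto $\bbz$. For the
last statement take $W_1$ to be a $(0.5)$-solution with fundamental
group $\bbz$.
\end{proof}

\begin{prop}
\label{prop:necessary}
$S(K)$ is admissible for every knot $K$. If $K$ is ribbon, then
$(0.5,n)\in S(K)$ for all $n$.
\end{prop}
\begin{proof}
(A1) and (A2) are clear. Let $(W_1,W_2)$ be a $(0,n)$-solution with
$n\ge0.5$. If we abelianize $\pi_1(W_1)$ in the push-out
$\pi_1(W_1\cup W_2)\cong\bbz$, we obtain the quotient of $\pi_1(W_2)$
by the normal closure of $\pi_1(M_K)^{(1)}$. Hence $W_2$ is
meridional, and (A3) follows from Lemma~\ref{lem:meridional}. The same
lemma gives the statement about ribbon knots, which was observed in
\cite{PP}.
\end{proof}

\section{Genetic modification by Brunnian string links}
\label{sec:genetic}
For a half integer $h\ge0.5$, put
\[
\kappa(h)=2^{\fl h}+2^{\ce h}.
\]
The values of $\kappa$ are $3,4,6,8,12,16,\ldots$. Let $L_h$ be the
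link obtained from the Hopf link by replacing one component by its
$\fl h$-fold iterated Bing double and the other by its $\ce h$-fold
iterated Bing double. It has $\kappa(h)$ components. The properties
below are well known in substance; for (3) compare
\cite[Section 4]{Ot}.

\begin{lem}
\label{lem:links}
Let $k=\kappa(h)$.
\begin{enumerate}
\item $L_h$ is the closure of a string link $\sigma_h$ which becomes
trivial when any one strand is deleted.
\item The components can be numbered so that
$\bar\mu_{L_h}(12\cdots k)=\pm1$.
\item If $h\ge1$, then $M_{L_h}$ bounds a smooth oriented 4-manifold
$V_h$ with the following properties. The meridians of $L_h$ form a
basis of $H_1(V_h)$ and normally generate $\pi_1(V_h)$. The group
$H_2(V_h)$ has a basis consisting of two embedded tori with trivial
normal bundles which meet transversely in one point. One is an
$(\fl h-1)$-surface and the other is an $(\ce h-1)$-surface.
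\end{enumerate}
\end{lem}
\begin{proof}
(1) Join a base point to the components of a link by arcs, called
legs, which are otherwise disjoint from each other and from the link.
Thickening the legs gives a disk which meets each component once, and
cutting along this disk gives a string link whose closure is the given
link. The string link is trivial if the components bound disjoint
disks whose interiors miss the legs. We claim that $L_h$ has legs for
which such disks exist whenever one component and its leg are deleted.
This is clear for the Hopf link, so it suffices to show that the
property survives Bing doubling one component $c$.

In a thin neighborhood of $c$, the Bing double consists of the fusion
of two parallel copies $c',c''$ of $c$ along a short band, together
with a small circle around that band. Replace the leg of $c$ by two
parallel legs, ending on $c'$ and on the small circle. If one new
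component is deleted, the other can be shrunk inside the neighborhood
of $c$ and then pulled along its leg to the base point. This reduces
us to the case where $c$ is deleted. If an old component is deleted,
then $c$ bounds one of a system of disks as above, and $c',c''$ bound
parallel copies $D',D''$ of it. The first new component bounds the
union of $D'$, $D''$, and the band. The second bounds a disk in the
boundary of a thin neighborhood of the union of $D''$ and half of the
band. These disks miss the legs, which proves the claim.

(2) This is the standard computation of Milnor's invariants of
iterated Bing doubles of the Hopf link \cite[Chapters 7 and 8]{Co}.

(3) Remove from $S^2\times S^2$ a small ball around the intersection
point of the two factors, and call the result $X$. What remains of the
factors is a pair of disjoint disks $D_1,D_2$ bounded by a
$0$-framed Hopf link. Parallel copies of the factors give spheres
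$S_1,S_2$ meeting in one point, where $S_i$ meets $D_i$ once and
misses the other disk. Let $j_1=\fl h$ and $j_2=\ce h$. Since
$j_i\ge1$, the $j_i$-fold Bing double in $\partial D_i\times D^2$ is a
trivial link in the boundary of the 4-ball $D_i\times D^2$. So $L_h$
bounds disjoint disks inside these two balls. Let $V_h$ be their
exterior in $X$.

The meridian of a solid torus bounds an embedded punctured torus in
the complement of the Bing double of the core, and a symplectic basis
of this torus is freely homotopic to the two meridians of the Bing
double. By induction, the meridian lies in the $j$th derived subgroup
of the complement of the $j$-fold Bing double, and the fundamental
group of the punctured torus lies in the $(j-1)$st. Replace the disk
$S_i\cap(D_i\times D^2)$ by an annulus in $D_i\times\partial D^2$
followed by this punctured torus, and push the result into the
interior of $V_h$. We obtain a $(j_i-1)$-surface homologous to $S_i$
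in $X$. The two tori generate $H_2(X)$ and miss the disks bounded by
$L_h$, so those disks are null-homologous. Hence
$\partial V_h=M_{L_h}$, the meridians are a basis of $H_1(V_h)$, and
$H_2(V_h)\cong H_2(X)$. The meridians normally generate $\pi_1(V_h)$
because $X$ is simply connected.
\end{proof}

We recall genetic modification by a string link $\sigma$ with $k$
strands and vanishing linking numbers; see \cite{CFT}. Let $R$ be a
knot with a Seifert surface $F$ in disk-band form. Let $E\subset S^3$
be a disk containing disjoint subdisks $E_1,\ldots,E_k$, such that
$E\cap F$ consists of cocores of bands lying in the interiors of the
$E_i$. Then $H=(E\setminus\bigcup\operatorname{int}E_i)\times[0,1]$ is
a handlebody in $S^3\setminus F$, and $\pi_1(H)$ is freely generated
by the curves $\eta_i=\partial E_i$. Tie the bands which pass through
$E_i\times[0,1]$ along the $i$th strand of $\sigma$, with zero
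framing. The result is a Seifert surface for a new knot $K$, with the
same Seifert matrix. We use the meridians of the bands to identify
$\scra(K)$ with $\scra(R)$; this preserves $B\ell$.

The modification replaces $H$ by the exterior of $\sigma$. If $L$ is
the closure of $\sigma$, then $M_L$ is the union of $H$ and this
exterior, and the $\eta_i$ are meridians of $L$. Therefore
\begin{equation}
\label{eq:cobordism}
(M_R\times[0,1])\cup_H(M_L\times[0,1])
\end{equation}
is a cobordism from $M_R\amalg M_L$ to $M_K$. Several modifications
can be made at once along disjoint disks. Ours will be organized by
the following data.

\begin{definition}
\label{def:graph}
A \emph{marked graph} $\scrg$ is a finite simple graph whose vertices
are distinct primes, together with a set of edges called
\emph{switches} and a family of \emph{marked cycles}. Each marked
cycle $Z$ carries a half integer $h_Z\ge0.5$. We require the
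following.
\begin{itemize}
\item[(G1)] $Z$ has $\kappa(h_Z)$ edges, and no other edge of $\scrg$
joins two vertices of $Z$.
\item[(G2)] Two different marked cycles have at most one edge in
common.
\item[(G3)] Every marked cycle has an edge which is not a switch.
\end{itemize}
For a set $Y$ of edges, a marked cycle is \emph{$Y$-active} if all of
its switches belong to $Y$. Let $h(Y)$ be the minimum of $h_Z$ over
the $Y$-active cycles, or $\infty$ if there are none. We write $Y^c$
for the set of edges not in $Y$.
\end{definition}

We first construct the seed knot. For an edge $e$ with endpoints $p$
and $q$, let $\Phi_e$ be the $pq$th cyclotomic polynomial, $g$ its
degree, and $C$ its companion matrix. Since $\Phi_e(0)=\Phi_e(1)=1$,
both $B=C(I-C)^{-1}$ and $B+I=(I-C)^{-1}$ are unimodular integer
matrices. Start with a standard genus $g$ surface with bands
$a_1,b_1,\ldots,a_g,b_g$. Push out fingers from the $b$-bands and
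clasp them around the $a$-bands so that the Seifert matrix becomes
\[
\begin{pmatrix}0&B+I\\ B^T&0\end{pmatrix}.
\]
Call this surface $F_e$ and its boundary $R_e$. If all the $a$-bands
or all the $b$-bands are removed from $F_e$, the rest can be isotoped
into a plane. From
\[
t(B+I)-B=(tI-C)(I-C)^{-1},\qquad tB-(B+I)=(tC-I)(I-C)^{-1}
\]
we see that $\scra(R_e)$ is a two-dimensional vector space over the
field $\bbq_e=\bbq[t,t^{-1}]/(\Phi_e)$. As the Seifert matrix is
invertible, the meridians of the bands form a $\bbq$-basis of
$\scra(R_e)$.

Choose a class $y_e\in H_1(S^3\setminus F_e)\subset\scra(R_e)$ as
follows.
\begin{itemize}
\item If $e$ is a switch, $y_e$ is the meridian of the band $b_1$. In
particular $y_e\ne0$.
\item Otherwise, $y_e$ is any class with $B\ell(y_e,y_e)\ne0$.
\end{itemize}
The second choice is possible. Indeed, if $B\ell(y,y)$ vanished for
all $y$, then polarization would give $(t-t^{-1})B\ell=0$. But $B\ell$
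is nonsingular and $t-t^{-1}$ is invertible in $\bbq_e$.

Place the $F_e$ in disjoint balls, let $F$ be their boundary connected
sum, and let $R=\partial F$. For each marked cycle $Z$ and each edge
$e$ of $Z$, choose a disk $E_{Z,e}$ in the ball of $F_e$ whose
boundary $\eta_{Z,e}$ represents $y_e$. If $e$ is a switch, we take a
small disk meeting $F$ in one cocore of $b_1$. Otherwise we join
several such small disks, for suitable bands, by thin strips missing
$F$. All these disks can be chosen disjoint. Using further strips,
include the disks belonging to $Z$ in one disk $E_Z$, so that the
$E_Z$ are disjoint. Let $H_Z$ be the associated handlebody.

Number the edges of each $Z$ as $e_1,\ldots,e_k$ in cyclic order, and
match $E_{Z,e_i}$ with the $i$th strand of $\sigma_{h_Z}$, numbered as
in Lemma~\ref{lem:links}(2). We define $K(\scrg)$ to be the result of
modifying $R$ by $\sigma_{h_Z}$ along $E_Z$ for all marked cycles $Z$.
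It is algebraically doubly slice, and its Alexander polynomial is
$\prod_e\Phi_e^2$.

\begin{prop}
\label{prop:solutions}
Let $K=K(\scrg)$ and let $m,n\ge1$ be half integers.
\begin{enumerate}
\item If $h(Y)\ge m$ and $h(Y^c)\ge n$ for some $Y$, then $K$ is
$(m,n)$-solvable.
\item If $h(\emptyset)\ge n$, then $K$ is $(0.5,n)$-solvable.
\item If every marked cycle has a switch, then $K$ is ribbon.
\end{enumerate}
\end{prop}
\begin{proof}
Given $Y$, let $F^Y\subset F$ be obtained by removing the $a$-bands of
$F_e$ for $e\in Y$ and the $b$-bands of $F_e$ for $e\notin Y$. It can
be isotoped into a plane. Let $K^Y$ be the knot obtained by modifying
$R$ only for the cycles $Z$ which are not $Y$-active. Such a cycle has
a switch $e\notin Y$, and $E_{Z,e}$ misses $F^Y$. By
Lemma~\ref{lem:links}(1), the modification along $E_Z$ changes $F^Y$
only by an isotopy supported in $E_Z\times[0,1]$. Consequently, saddle
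moves across the removed bands turn $K^Y$ into a trivial link, which
has one more component than there are saddles. This gives a ribbon
disk for $K^Y$. In its exterior $W_0$, the meridians of the removed
bands are null-homotopic. Under the hypothesis of (3) we have
$K=K^\emptyset$, so (3) follows.

Now suppose $h(Y)\ge m\ge1$. For each $Y$-active cycle $Z$, attach
$V_{h_Z}$ to $W_0$ along $H_Z$, and call the result $W^Y$. Its
boundary is $M_K$. Since $H_1(H_Z)\to H_1(V_{h_Z})$ is an isomorphism
and $H_2(H_Z)=0$, the Mayer--Vietoris sequence gives
\[
H_1(W^Y)\cong H_1(W_0)\cong\bbz,\qquad
H_2(W^Y)\cong\bigoplus_Z H_2(V_{h_Z}).
\]
The intersection form is even and $H_1$ is torsion free, so $W^Y$ is
spin. The curves $\eta_{Z,e}$ lie in $\pi_1(M_K)^{(1)}$ and normally
generate $\pi_1(V_{h_Z})$. Thus $\pi_1(V_{h_Z})$ maps into
$\pi_1(W^Y)^{(1)}$, and the two tori in $V_{h_Z}$ become an
$(\fl{h_Z})$-surface and an $(\ce{h_Z})$-surface. Therefore $W^Y$ is
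an $(m)$-solution.

Killing $\pi_1(M_K)^{(1)}$ in $\pi_1(W^Y)$ kills each
$\pi_1(V_{h_Z})$. Moreover $\pi_1(W_0)$ is generated by loops in
$M_{K^Y}$ which miss the handlebodies $H_Z$, and these loops lie in
$M_K$. Hence $W^Y$ is meridional. Taking $Y=\emptyset$ and applying
Lemma~\ref{lem:meridional}, we obtain (2).

For (1), note that $\pi_1(M_K)^{(1)}$ is normally generated by the
loops in the complement of the Seifert surface of $K$, and hence by
the meridians of its bands. Every band is removed in forming either
$F^Y$ or $F^{Y^c}$, so its meridian dies in $W^Y$ or in $W^{Y^c}$. By
Lemma~\ref{lem:meridional}, $(W^Y,W^{Y^c})$ is an $(m,n)$-solution.
\end{proof}

\section{An obstruction to homology ribbon $(h)$-solutions}
\label{sec:obstruction}
The goal of this section is Proposition~\ref{prop:switch}, which
limits the solutions that $K(\scrg)$ can have. We first define the
invariant $\theta$.

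Fix $k\ge3$ and nonzero complex numbers $\lambda_i$, $i\in\bbz/k$,
with $\lambda_1\cdots\lambda_k=1$. A \emph{path of length $j$}, where
$1\le j\le k$, is a word $e_ie_{i+1}\cdots e_{i+j-1}$ with indices in
$\bbz/k$. Its \emph{weight} is
$\lambda_i\lambda_{i+1}\cdots\lambda_{i+j-1}$. Let $\scrn$ be the
nilpotent associative $\bbc$-algebra which has the paths as a basis,
where the product of two paths is their concatenation if that is a
path, and is zero otherwise. We use three linear maps on $\scrn$.
\begin{itemize}
\item The automorphism $\tau$ multiplies each path by its weight.
\item The derivation $\delta$ fixes the paths which contain $e_k$ and
kills the others.
\item The functional $\tr$ is $1$ on the paths of length $k$ and $0$
on the others.
\end{itemize}
We have $\tr(xy)=\tr(yx)$, $\tr\circ\tau=\tr$, and
$\delta\tau=\tau\delta$. Let $U_j$ be the group $1+\scrn^j$ and let
$U=U_1$. Then $[U_i,U_j]\subset U_{i+j}$ and $U_{k+1}=\{1\}$. Put
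\[
\Gamma_j=(U/U_{j+1})\rtimes\bbz,
\]
where the generator $t$ of $\bbz$ acts by $\tau$.

Let $X$ be a smooth manifold with a homomorphism
$\epsilon\colon\pi_1(X)\to\bbz$. When $H_1(X)=\bbz$ is generated by a
meridian, $\epsilon$ will be the abelianization. A
\emph{$j$-representation} is a lift $\pi_1(X)\to\Gamma_j$ of
$\epsilon$. Consider differential forms on $X$ with values in the flat
bundle with fiber $\scrn$ and monodromy $\tau^\epsilon$. The
coefficient $\alpha_\gamma$ of a path $\gamma$ in such a form $\alpha$
is a form with coefficients in $\bbc_w$, where $w$ is the weight of
$\gamma$. We write $\alpha_j$ for the part of $\alpha$ of length $j$.

A 1-form $\alpha$ defines a connection with curvature
$\Omega=d\alpha+\alpha\wedge\alpha$. We call $\alpha$ \emph{$j$-flat}
if $\Omega_1=\cdots=\Omega_j=0$. Its holonomy is then a
$j$-representation. Conversely, a $j$-representation determines a flat
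$\Gamma_j$-bundle. Expressing the flat connection by a form $\alpha$
modulo $\scrn^{j+1}$ amounts to reducing the structure group to
$\bbz$, that is, to choosing a section of a bundle with contractible
fiber $\Gamma_j/\bbz$. Such sections exist, and they extend from the
boundary. Thus every $j$-representation is the holonomy of a $j$-flat
form, and any $j$-flat form on $\partial X$ with the restricted
holonomy extends to one on $X$.

For any 1-form $\alpha$ we have
\[
d\Omega=\Omega\wedge\alpha-\alpha\wedge\Omega,\qquad
\delta\Omega=d(\delta\alpha)+\delta\alpha\wedge\alpha
+\alpha\wedge\delta\alpha.
\]
Since $\tr(\delta\alpha\wedge\Omega\wedge\alpha)
=-\tr(\alpha\wedge\delta\alpha\wedge\Omega)$, it follows that
\begin{equation}
\label{eq:stokes}
d\,\tr(\delta\alpha\wedge\Omega)=\tr(\delta\Omega\wedge\Omega).
\end{equation}
Both traces are ordinary complex-valued forms, since $\tr$ is
$\tau$-invariant.

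\begin{definition}
Let $s=\fl{k/2}$. For a closed oriented 3-manifold $N$ with an
$s$-representation $\phi$, choose an $s$-flat form $\alpha$ with
holonomy $\phi$ and put
\[
\theta(N,\phi)=\int_N\tr(\delta\alpha\wedge\Omega)\in\bbc.
\]
For a $j$-representation with $j\ge s$, we apply this to its reduction
to $\Gamma_s$.
\end{definition}

As $2(s+1)>k$, the right side of \eqref{eq:stokes} vanishes for
$s$-flat forms. So by Stokes' theorem, the values of $\theta$ on the
boundary components of a compact smooth oriented 4-manifold with an
$s$-representation add up to zero. Applying this to $N\times[0,1]$
shows that $\theta(N,\phi)$ is independent of $\alpha$ and depends
only on the conjugacy class of $\phi$. Note that $\theta$ vanishes for
$k$-representations, since a $k$-flat form has $\Omega=0$. Note also
that $k-2\ge s$.

We need the usual formula for the periods of the curvature. Let
$\alpha$ be $(j-1)$-flat, $j\ge2$. Then $\Omega_j$ is closed. Let
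$\Sigma\to X$ be a closed oriented surface on which $\epsilon$ is
trivial, and let $f_i,g_i\in U$ be any lifts of the holonomies in
$U/U_j$ of standard generators of $\pi_1(\Sigma)$. Then
\begin{equation}
\label{eq:period}
\prod_i[f_i,g_i]\equiv1\pm\int_\Sigma\Omega_j\pmod{\scrn^{j+1}}.
\end{equation}
Indeed, $U_j/U_{j+1}$ is central in $U/U_{j+1}$. So the left side does
not depend on the lifts, and both sides compute the holonomy of
$\alpha$ around the polygon obtained by cutting $\Sigma$ open.

The next lemma is a version of the theorem of Turaev and Porter
\cite{Tu,Po} which identifies Milnor's invariants with Massey
products.

\begin{lem}
\label{lem:milnor}
Let $L$ be a Brunnian link with $k$ components and based meridians
$x_1,\ldots,x_k$. Let $v_i\in U$ satisfy $v_i\equiv1+c_ie_i$ modulo
$\scrn^2$, with $c_i\in\bbc$. Then $x_i\mapsto v_i$ defines a
$(k-2)$-representation $\phi$ of $\pi_1(M_L)$ with $\epsilon=0$, and
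\[
\theta(M_L,\phi)=\pm\bar\mu_L(12\cdots k)\,c_1c_2\cdots c_k.
\]
\end{lem}
\begin{proof}
Let $G=\pi_1(S^3\setminus L)$. All Milnor invariants of $L$ of length
less than $k$ vanish. So by \cite{Mi} the longitudes lie in
$\gamma_{k-1}G$, and $G/\gamma_kG$ is the free nilpotent group on the
$x_i$. Hence $x_i\mapsto v_i$ defines $\tilde\phi\colon G\to U/U_k$,
whose reduction modulo $U_{k-1}$ kills the longitudes. This reduction
is $\phi$.

Let $\alpha$ be a $(k-2)$-flat form with holonomy $\phi$. Then
\[
\tr(\delta\alpha\wedge\Omega)
=\alpha_{e_k}\wedge\Omega_{e_1\cdots e_{k-1}}.
\]
The closed form $\alpha_{e_k}$ has period $\pm c_k$ on $x_k$ and
period zero on the other meridians. It is therefore Poincar\'e dual to
$\pm c_k[\Sigma]$, where $\Sigma$ is obtained by capping off a Seifert
surface for the $k$th component which misses the other components. So
$\theta=\pm c_k\int_\Sigma\Omega_{e_1\cdots e_{k-1}}$. Apply
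\eqref{eq:period} with the lifts provided by $\tilde\phi$. Up to sign,
the integral is the coefficient of $e_1\cdots e_{k-1}$ in the image of
the $k$th longitude under $\tilde\phi$. This image is obtained by
substituting $v_i-1$ for the $i$th variable in the Magnus expansion of
the longitude, whose nonconstant terms have degree at least $k-1$. The
coefficient is therefore
$\bar\mu_L(12\cdots k)\,c_1\cdots c_{k-1}$.
\end{proof}

Suppose that $H_1(X)=\bbz$ is generated by a meridian $\mu$. A
$k$-tuple $u$ of $\bbq[t,t^{-1}]$-linear maps
$u_i\colon\scra(X)\to\bbc_{\lambda_i}$ determines a 1-representation
\[
g\mu^j\longmapsto\Bigl(1+\sum_iu_i(g)e_i\Bigr)t^j,
\qquad g\in\pi_1(X)^{(1)}.
\]
Every 1-representation with $\mu\mapsto t$ is of this form. A
$j$-representation which lifts it is said to have \emph{linear part}
$u$.

\begin{thm}
\label{thm:vanishing}
Let $W$ be a homology ribbon $(h)$-solution for a knot $K$, where
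$h\ge1$ and $k\le\kappa(h-0.5)$. Suppose that $w\ne1$ and
$\Delta_K(w)\ne0$ whenever $w$ is the weight of a path of length $j$
with $2\le j\le s$. If the linear part of an $s$-representation $\phi$
of $\pi_1(M_K)$ factors through $\scra(W)$, then
$\theta(M_K,\phi)=0$.
\end{thm}
\begin{proof}
Write $M=M_K$ and $n=\fl h\ge1$. We begin with homology. Let $w$ be a
weight as in the statement, or the inverse of one. Since $w\neq1$, we
have $H_0(M;\bbc_w)=0$ and $H_1(M;\bbc_w)=\scra(K)\otimes\bbc_w=0$. By
duality $M$ is acyclic with $\bbc_w$ coefficients. Since $\scra(W)$ is
a quotient of $\scra(K)$, also $H_0(W;\bbc_w)=H_1(W;\bbc_w)=0$. By
duality $H_3(W;\bbc_w)=H_4(W;\bbc_w)=0$, and so
\[
\dim H_2(W;\bbc_w)=\chi(W)=2r.
\]
The surfaces $P_i$ and $Q_i$ lift to the infinite cyclic cover, and
they satisfy $P_i\cdot P_j=0$ and $P_i\cdot Q_j=\delta_{ij}$ over
$\bbz[t,t^{-1}]$. Hence they form a basis of $H_2(W;\bbc_w)$.

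Two lifts of a $(j-1)$-representation of $\pi_1(M)$ to $\Gamma_j$
differ by a 1-cocycle with values in $\scrn^j/\scrn^{j+1}$. For
$2\le j\le s$ this is a coboundary by the above, so the lifts are
conjugate by an element of $U_j$. Inductively, all
$s$-representations of $\pi_1(M)$ with the same linear part are
conjugate. It is therefore enough to prove the theorem for one of
them.

The complement of an interior point of $W$ is smoothable
\cite[Section 8.2]{FQ}. By forms on $W$ we mean smooth forms which
vanish near this point. They compute the cohomology of $W$ relative to
the point, which in degree two is the cohomology of $W$, and Stokes'
theorem applies to them. The linear part of $\phi$ gives a
1-representation of $\pi_1(W)$. Choose a 1-flat form $\alpha$ on $W$
with this holonomy. It can be taken to vanish near the point, since
the flat bundle is trivial there.

Suppose that $\alpha$ is $(j-1)$-flat, where $2\le j\le s$. For
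$q\ge1$, the holonomy of an element of $\pi_1(W)^{(q)}$ lifts to
$U_{2^{q-1}}$, and commutators of such lifts lie in $U_{2^q}$. So
\eqref{eq:period} shows that
\begin{equation}
\label{eq:zero}
\int_\Sigma\Omega_j=0\quad\text{for every $(q)$-surface $\Sigma$ with
$j<2^q$.}
\end{equation}
If $j<2^n$, this applies to all the $P_i$ and $Q_i$. Then
$\Omega_j=d\beta$ for a form $\beta$ of length $j$, and $\alpha-\beta$
is $j$-flat with the same linear part. If $s<2^n$, we can thus make
$\alpha$ $s$-flat on $W$, and $\theta=0$ by \eqref{eq:stokes}.

If $h=n$, then $k\le3\cdot2^{n-1}$, so $s<2^n$. If $h=n+0.5$, then
$k\le2^{n+1}$. The only remaining case is therefore $h=n+0.5$ and
$k=2s=2^{n+1}$. Here the procedure makes $\alpha$ $(s-1)$-flat. The
restriction of $\Omega_s$ to $M$ is exact, so after changing
$\alpha_s$ in a collar we may assume that this restriction is zero.
Now $\alpha|_M$ is $s$-flat, and \eqref{eq:stokes} gives
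\[
\theta(M,\phi)=\int_W\tr(\delta\Omega_s\wedge\Omega_s).
\]
This is a sum of terms $\int_W\Omega_\gamma\wedge\Omega_{\gamma'}$,
where $\gamma$ and $\gamma'$ are paths of length $s$ with mutually
inverse weights. Each term is the intersection number of the
Poincar\'e duals of the relative classes $[\Omega_\gamma]$ and
$[\Omega_{\gamma'}]$. The $P_i$ are $(n+1)$-surfaces, so by
\eqref{eq:zero} both duals have zero intersection with every $P_i$.
Both are then linear combinations of the $P_i$ alone, and their
intersection number is zero.
\end{proof}

We now return to $K=K(\scrg)$. Let $a\ge1$, and let $J$ be a knot such
that $\Delta_J$ does not vanish at any root of unity of order $pq$,
where $p$ and $q$ are distinct vertices of $\scrg$. Put
\[
K'=aK\#J.
\]
For $1\le\nu\le a$, a superscript $\nu$ refers to the $\nu$th copy of
$K$. In particular we have classes $y_e^\nu\in\scra(K')$.

\begin{prop}
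\label{prop:switch}
Let $W$ be a homology ribbon $(h)$-solution for $K'$, and let $Z$ be a
marked cycle with $h_Z<h$. Then $Z$ has a switch $e$ such that $y_e^1$
maps to zero in $\scra(W)$.
\end{prop}
\begin{proof}
Suppose that there is no such switch. Let $k=\kappa(h_Z)$, so that
$h\ge1$ and $k\le\kappa(h-0.5)$. Let $e_1,\ldots,e_k$ be the edges of
$Z$, where $e_i$ joins the primes $p_i$ and $p_{i+1}$. Choose a
primitive $p_i$th root of unity $\zeta_i$, and define $\scrn$ and
$\theta$ using
\[
\lambda_i=\zeta_i\zeta_{i+1}^{-1}.
\]
Then $\lambda_i$ is a root of $\Phi_{e_i}$. A path of length $j$ with
$2\le j\le s$ has weight $\zeta_i\zeta_{i+j}^{-1}$ for some $i$, and
this has order $p_ip_{i+j}$. The vertices $p_i$ and $p_{i+j}$ are
distinct, and by (G1) no edge joins them. So the weight is not $1$ and
is not a root of $\Delta_{K'}=\Delta_J\prod_e\Phi_e^{2a}$. Thus
Theorem~\ref{thm:vanishing} applies to $W$. We contradict it in three
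steps.

\emph{Step 1: the linear part.} Let $e=e_i$. Since $W$ is homology
ribbon, the $\Phi_e$-primary summand of $\scra(W)$ is a quotient of
$\bigoplus_\nu\scra(R_e^\nu)$. In particular it is a vector space over
$\bbq_e$, which we embed in $\bbc$ by $t\mapsto\lambda_i$. If $e$ is a
switch, then $y_e^1$ is nonzero in this space by assumption. If $e$ is
not a switch, then $y_e^1,\ldots,y_e^a$ are linearly independent in
it. For if $\sum_\nu c_\nu y_e^\nu$ maps to zero, with
$c_\nu\in\bbq_e$, then Lemma~\ref{lem:split}(1) gives
\[
\Bigl(\sum_\nu c_\nu\bar c_\nu\Bigr)B\ell(y_e,y_e)=0.
\]
Hence $\sum_\nu|c_\nu|^2=0$, and all $c_\nu$ vanish. Composing the
projection to the primary summand with a suitable linear functional,
we obtain $u_i\colon\scra(W)\to\bbc_{\lambda_i}$ such that
$u_i(y_{e_i}^1)=1$, and such that $u_i(y_{e_i}^\nu)=0$ for $\nu>1$ if
$e_i$ is not a switch. By (G3),
\begin{equation}
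\label{eq:product}
\prod_{i=1}^ku_i(y_{e_i}^\nu)=
\begin{cases}1&\text{if }\nu=1,\\0&\text{if }\nu>1.\end{cases}
\end{equation}
Let $R'=aR\#J$. We regard $u_i$ also as a map on
$\scra(K')=\scra(R')$. It vanishes on $\scra(J)$, and on
$\scra(R_e^\nu)$ for $e\ne e_i$.

\emph{Step 2: the seed knot.} The group of $R'$ is the free product of
the groups of $J$ and of the $R_e^\nu$, amalgamated along a meridian
$\mu$. Write an element of one of these groups as $g\mu^j$ with $g$ in
the commutator subgroup. On the group of $R_{e_i}^\nu$ define
\[
g\mu^j\longmapsto(1+u_i(g)e_i)\,t^j\in\Gamma_k.
\]
This is a homomorphism because $e_i^2=0$. On the other factors use
$g\mu^j\mapsto t^j$. Each factor has metabelian image, so the
longitude of each summand is killed. We obtain a $k$-representation
$\psi$ of $\pi_1(M_{R'})$ with linear part $u$. In particular
$\theta(M_{R'},\psi)=0$.

\emph{Step 3: the modifications.} Let $X$ be the cobordism
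\eqref{eq:cobordism}, formed for all the modifications which turn $R'$
into $K'$. Its boundary consists of $M_{K'}$, $M_{R'}$, and a copy
$N_{Z'}^\nu$ of $M_{L_{h_{Z'}}}$ for each marked cycle $Z'$ and each
$\nu$. To extend a representation from $M_{R'}$ to $X$, we must extend
it from each handlebody $H_{Z'}^\nu$ to $N_{Z'}^\nu$.

Suppose $Z'\ne Z$. If $e$ is an edge of $Z'$ which is not in $Z$, then
$\psi(\eta_{Z',e}^\nu)=1$, because this curve is conjugate into the
commutator subgroup of the group of $R_e^\nu$. By (G2), $\psi$ kills
all but at most one of the free generators of $\pi_1(H_{Z'}^\nu)$. Its
restriction therefore factors through $H_1(H_{Z'}^\nu)\cong
H_1(N_{Z'}^\nu)$. It extends to a $k$-representation of
$\pi_1(N_{Z'}^\nu)$, for which $\theta=0$.

For $Z$ itself, $\psi(\eta_{Z,e_i}^\nu)\equiv1+u_i(y_{e_i}^\nu)e_i$
modulo $\scrn^2$. By Lemma~\ref{lem:milnor}, $\psi$ extends over
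$N_Z^\nu$ as a $(k-2)$-representation. By the same lemma,
Lemma~\ref{lem:links}(2), and \eqref{eq:product}, the value of
$\theta$ on $N_Z^\nu$ is $\pm1$ for $\nu=1$ and $0$ for $\nu>1$.

Since $s\le k-2$, we have an $s$-representation of $\pi_1(X)$. Let
$\phi$ be its restriction to $M_{K'}$. It agrees with the reduction of
$\psi$ on $\mu$ and on the meridians of the bands of the Seifert
surface, so its linear part is $u$, which factors through $\scra(W)$.
The values of $\theta$ on $\partial X$ add up to zero, and so
$\theta(M_{K'},\phi)=\pm1$. This contradicts
Theorem~\ref{thm:vanishing}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Consider the pairs $(c,d)\notin S$ with $c\le d$, ordered
coordinatewise, and let $T$ be the set of minimal ones. An antichain
in $\frac12\bbn_0\times\frac12\bbn_0$ is finite, so $T$ is finite. For
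$m\le n$, (A2) gives
\begin{equation}
\label{eq:T}
(m,n)\in S\iff\text{for every $(c,d)\in T$, either $m<c$ or $n<d$.}
\end{equation}
If $(c,d)\in T$, then $d\ge1$ because $(0.5,0.5)\in S$. Also
$c\ne0.5$, by (A3) and minimality.

We build a marked graph $\scrg$ with one component for each
$(c,d)\in T$.
\begin{itemize}
\item If $c=0$, the component is a single marked cycle $Z$ with
$h_Z=d-0.5$ and no switches.
\item If $c\ge1$, start with a marked cycle $Z$ with $h_Z=c-0.5$, and
declare two of its edges, $x$ and $x'$, to be switches. Join the
endpoints of $x$ by a path with new interior vertices, so as to form
with $x$ a marked cycle $Z_x$ with $h_{Z_x}=d-0.5$. In the same way
form a marked cycle $Z_{x'}$ through $x'$ with $h_{Z_{x'}}=d-0.5$.
There are no other switches.
\end{itemize}
The lengths of the cycles are those prescribed by (G1). We add one
more component consisting of a single edge, so that the Alexander
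polynomial is nontrivial even when $T$ is empty. Since every cycle has
at least three edges, (G1)--(G3) hold. Label the vertices by primes in
infinitely many ways, using pairwise disjoint sets of primes, and let
$K_1,K_2,\ldots$ be the resulting knots $K(\scrg)$. They are
algebraically doubly slice and have pairwise coprime Alexander
polynomials. If $S$ contains $(0.5,n)$ for all $n$, then $c=0$ does
not occur, and the $K_i$ are ribbon by
Proposition~\ref{prop:solutions}(3).

Let $K'=a_1K_1\#\cdots\#a_rK_r$ be a nontrivial linear combination. We
first show that $S\subset S(K')$. It suffices to show that each $K_i$
is $(m,n)$-solvable when $(m,n)\in S$ and $m\le n$. There are three
cases.

Case (1): $n\le0.5$. This holds because $K_i$ is algebraically slice.

Case (2): $m\le0.5$ and $n\ge1$. The $\emptyset$-active cycles come
from the pairs $(0,d)\in T$, and for these $n\le d-0.5$ by
\eqref{eq:T}. So $h(\emptyset)\ge n$, and
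Proposition~\ref{prop:solutions}(2) applies.

Case (3): $m\ge1$. We choose a set $Y$ of switches, one component at a
time. If $c=0$, there is nothing to choose, and the cycle has
$h_Z=d-0.5\ge n\ge m$. If $c\ge1$ and $m<c$, put both $x$ and $x'$ in
$Y$. The three cycles of the component then have labels at least
$c-0.5\ge m$, and none of them is $Y^c$-active. If $c\ge1$ and
$m\ge c$, then $n<d$ by \eqref{eq:T}, and we put $x$ but not $x'$ in
$Y$. The only $Y$-active cycle of the component is then $Z_x$, the
only $Y^c$-active one is $Z_{x'}$, and both have label
$d-0.5\ge n\ge m$. Altogether $h(Y)\ge m$ and $h(Y^c)\ge n$, so
Proposition~\ref{prop:solutions}(1) applies.

It remains to show that $S(K')\subset S$. By \eqref{eq:T}, we must
show that $K'$ has no $(c,d)$-solution for $(c,d)\in T$. Suppose that
$(W_1,W_2)$ is one. After renumbering, and replacing $K'$ by $-K'$ if
necessary, we may assume $a_1>0$. Then $K'=a_1K_1\#J$, where $J$
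satisfies the assumption made before Proposition~\ref{prop:switch},
since the sets of primes are disjoint. By Lemma~\ref{lem:split}(2),
both $W_1$ and $W_2$ are homology ribbon. We look at the component of
the graph of $K_1$ which belongs to $(c,d)$.

If $c=0$, its cycle has label less than $d$ and has no switch. This
contradicts Proposition~\ref{prop:switch} for $W_2$.

If $c\ge1$, apply Proposition~\ref{prop:switch} to $W_2$ and the
cycles $Z_x$ and $Z_{x'}$. Each has only one switch, so both $y_x^1$
and $y_{x'}^1$ map to zero in $\scra(W_2)$. These classes are nonzero
in $\scra(K')\cong\scra(W_1)\oplus\scra(W_2)$, so both are nonzero in
$\scra(W_1)$. But $x$ and $x'$ are the only switches of $Z$, and
$h_Z<c$. This contradicts Proposition~\ref{prop:switch} for $W_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The conditions are necessary by Proposition~\ref{prop:necessary}. Part
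(3) shows that they are sufficient when $(0.5,0.5)\in S$. An
admissible set which contains a pair other than $(0,0)$ contains
$(0,0.5)$, and hence $(0.5,0.5)$. This leaves $\emptyset$ and
$\{(0,0)\}$. The first is the solvability set of the trefoil, whose
Arf invariant is nonzero. The second is that of the connected sum of
two right-handed trefoils, which has Arf invariant zero and is not
algebraically slice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
Apply Theorem~\ref{thm:main}(3) to the smallest set satisfying (A1)
and (A2) which contains the following pairs. For (1), take $(k,\ell)$
and all $(0.5,n)$. For (2), take $(m,m)$ and all $(m-0.5,n)$. Both
sets are admissible and contain all $(0.5,n)$, and neither contains
the pairs which are to be excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relations}]
The condition is clearly sufficient. Conversely, the smallest set $S$
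which satisfies (A1) and (A2) and contains all $(m_i,n_i)$ is
admissible, because $m_i\ge0.5$. If the condition fails, then $S$
contains no $(c_j,d_j)$. A knot with solvability set $S$ then lies in
every $\scrf_{m_i,n_i}$ and in no $\scrf_{c_j,d_j}$.
\end{proof}

\end{document}
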